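# A short proof of the Calogero–Rein theorem for the Nordström–Vlasov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of local existence, uniqueness and the bounded-momentum continuation criterion for classical solutions of the three-dimensional Nordström–Vlasov system, at the original regularity. One linear estimate shows that the system with a momentum cutoff in the source is uniquely and globally solvable. All three assertions follow from this. The proof needs no representation formula for second derivatives of the field, no singular integrals, no convergence of derivatives of approximate densities, and no restarting of the Cauchy problem.

## 1. The theorem and what is new

For $p\in\mathbb R^3$ put $\gamma=\sqrt{1+|p|^2}$, $v=p/\gamma$ and $S=\partial_t+v\cdot\nabla_x$. The Nordström–Vlasov system for $f(t,x,p)$ and $\phi(t,x)$, $x\in\mathbb R^3$, is

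$$
Sf-\big[(S\phi)\,p+\gamma^{-1}\nabla_x\phi\big]\cdot\nabla_pf=4f\,S\phi, \tag{1}
$$

$$
\Box\phi:=\partial_t^2\phi-\Delta_x\phi=-\int f\,\frac{dp}{\gamma}. \tag{2}
$$

We fix data $(f,\phi,\partial_t\phi)|_{t=0}=(f^{\rm in},\phi_0,\phi_1)$ with

$$
0\le f^{\rm in}\in C^1_c(\mathbb R^6),\qquad \phi_0\in C^3_b(\mathbb R^3),\qquad \phi_1\in C^2_b(\mathbb R^3).
$$

The subscript $b$ means that all derivatives up to the stated order are bounded. A *solution* on $I=[0,T]$ or $[0,T)$ is a pair $(f,\phi)\in C^1(I\times\mathbb R^6)\times C^2(I\times\mathbb R^3)$ that has these data and satisfies the equations pointwise. No condition at infinity is imposed. By Lemma 3 below, (1) forces $f(t)$ to have compact support.

**Theorem 1.** *The system (1)–(2) has a unique solution on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$. If*

$$
\mathcal P:=\sup\{|p| : (x,p)\in\operatorname{supp}f(t),\ 0\le t<T_{\max}\}<\infty,
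$$

*then $T_{\max}=\infty$.*

This contains the main theorem of Calogero and Rein [CR1, Theorem 1], whose criterion also assumes that $\phi$ is bounded on $\operatorname{supp}f$. They removed that extra assumption in [CR2].

### Previous proofs

The proof in [CR1] follows that of Glassey and Strauss [GS] for the Vlasov–Maxwell system. Bouchut, Golse and Pallard [BGP] simplified the a priori estimates of [GS] by a "division lemma" for the wave kernel. Pallard [P] used that method to reprove the continuation criterion for (1)–(2). To my knowledge, [P] combined with the local theory of [CR1] is the simplest proof available.

For Vlasov–Maxwell there is also a Fourier proof of the criterion [KS]. Calogero [C] proved that $T_{\max}=\infty$ for (1)–(2) whenever $\phi_0\in H^1$ and $\phi_1\in L^2$ as well, but his proof uses Theorem 1 as an input.

Beyond the estimate for first derivatives of the field, the known route has three substantial parts.

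1. **A representation of the second derivatives of the field.** It contains $S^2f$, which has to be expanded and commuted. It also contains a nonintegrable kernel whose spherical mean must be shown to vanish. This is done by calculation in [GS, CR1], and by residues of homogeneous distributions in [BGP].
2. **Convergence of the derivatives of the approximate densities.** For this [CR1] refers to [GS, pp. 82–85]. The step is written out for a closely related system in [KRST], where it needs a separate equicontinuity lemma.
3. **A restart near $T_{\max}$.** The field at a positive time is less regular than the data, so [CR1] needs a second, modified iteration.

### What is new

The new contribution is a proof in which none of these three parts occurs.

1. We only represent first derivatives of the field. In that formula, one term is again a retarded potential, so the first-order estimate applies to it a second time. In the other main term we integrate by parts only away from the vertex of the light cone. No cancellation is needed, and no kernel has to be computed.
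2. The resulting estimate, Proposition 2, is linear and has a free parameter. Applied to differences of iterates, it gives $C^2$ convergence of the fields from mere boundedness of the derivatives of the densities.
3. With a momentum cutoff, the iteration converges on every time interval. Local existence and continuation then follow from the same observation, and data are only ever posed at $t=0$.

The borrowed ideas are as follows. The splitting of derivatives (6) and the use of a logarithmic estimate come from [GS]. Working with a linear wave–transport system and unspecified kernels follows [BGP]. The bound on $f$ from the sign of the source comes from [CR2]. Truncation, and splitting a potential into near and far parts, are standard devices. No result of these papers is assumed. We use only calculus, basic ODE theory and Kirchhoff's formula.

## 2. Notation and two standard facts

In Sections 2–5, $T\in(0,\infty)$ is arbitrary and fixed. Write $D=(\partial_0,\dots,\partial_3)=(\partial_t,\nabla_x)$. For a function $w$ of $(t,x)$ or $(t,x,p)$, let $\|w\|_t$ be the supremum of $|w|$ over all times in $[0,t]$ and all values of the other variables.

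**(K) Kirchhoff's formula.** The solution $\phi_{\rm hom}$ of $\Box\phi_{\rm hom}=0$ with data $(\phi_0,\phi_1)$ lies in $C^2_b([0,T]\times\mathbb R^3)$. For continuous $\mu$, the function

$$
u(t,x)=\frac1{4\pi}\int_0^t r\int_{\mathbb S^2}\mu(t-r,x+r\omega)\,d\omega\,dr
$$

solves $\Box u=\mu$ in distributions, and every $C^2$ solution with zero Cauchy data equals $u$. (Mollification in $x$ reduces this to the classical case.)

**(G) Gronwall's lemma for sequences.** Let $w_n\ge0$ be bounded nondecreasing functions on $[0,T]$, and let $0<\theta\le1$. If

$$
w_{n+1}(t)\le K\theta^n+K\int_0^tw_n(s)\,ds\qquad(n\ge0),
$$

then $w_n\le C\theta^n$ with $C$ independent of $n$. Indeed, enlarge $K$ so that $w_0\le K$. Induction then gives $w_n(t)\le K\theta^{n-1}e^{Kt/\theta}$.

## 3. The linear estimate

A *kernel* is a matrix-valued function $k\in C^\infty_c(\mathbb S^2\times\mathbb R^3)$. A *momentum operator* is a matrix of differential operators in $p$, of order at most one, with smooth coefficients that depend only on $p$.

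For a vector-valued function $g(t,x,p)$, a point $(t,x)$ and $0\le r\le t$, set

$$
M_kg(r)=\int_{\mathbb S^2}\!\int_{\mathbb R^3}k(\omega,p)\,g(t-r,x+r\omega,p)\,dp\,d\omega,
\qquad
U_kg(t,x)=\int_0^tr\,M_kg(r)\,dr .
$$

The dependence of $M_kg$ on $(t,x)$ is suppressed. Clearly

$$
|M_kg(r)|\le C\|g\|_{t-r}. \tag{3}
$$

**Proposition 2.** *Let $k$ be a kernel and let $A,B$ be momentum operators. Let $g,h,j$ be compactly supported functions on $[0,T]\times\mathbb R^6$ that are continuous together with their $p$-gradients. Put $u=U_kg$.*

*(a) If $g\in C^1$ and $Sg=Ah$, then $u\in C^1$, both $u$ and $Du$ vanish at $t=0$, and*

$$
\|Du\|_t\le C\Big(\|g\|_0+\int_0^t\big(\|g\|_s+\|h\|_s\big)\,ds\Big). \tag{4}
$$

*(b) If in addition $h\in C^1$ and $Sh=Bj$, then $u\in C^2$, and for every $L\ge0$*

$$
\|D^2u\|_t\le C\Big(\|\nabla_xg\|_0+e^{-L}\|Dg\|_t+(1+L)\|g\|_t+\|h\|_t+\int_0^t\|j\|_s\,ds\Big). \tag{5}
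$$

*The constant $C$ depends only on $T,k,A,B$.*

*Proof.* The right sides of (4) and (5) are nondecreasing in $t$. It therefore suffices to bound the derivatives of $u$ at a point $(t,x)$.

**An identity.** Put $G(y,p)=g(t-|y|,x+y,p)$ and write $y=r\omega$ with $r>0$ and $|\omega|=1$. Then $\nabla_yG=\nabla_xg-\omega\,\partial_tg$, where derivatives of $g$ are evaluated at $(t-r,x+r\omega,p)$. Hence

$$
\partial_tg=\frac{Sg-v\cdot\nabla_yG}{1+v\cdot\omega},\qquad
\nabla_xg=\nabla_yG+\omega\,\partial_tg. \tag{6}
$$

Since $|v|<1$, for each $\alpha\in\{0,1,2,3\}$ this gives $\partial_\alpha g=\lambda\,Sg+\xi\cdot\nabla_yG$, with a scalar $\lambda$ and a vector $\xi$ that are smooth in $(\omega,p)$. In polar coordinates $\nabla_y=\omega\,\partial_r+r^{-1}\nabla_\omega$, where $\nabla_\omega$ is the gradient on $\mathbb S^2$. Thus

$$
\partial_\alpha g=\lambda\,Ah+\partial_r\big((\xi\cdot\omega)G\big)+r^{-1}\,\xi\cdot\nabla_\omega G .
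$$

Multiply by $k$ and integrate in $(\omega,p)$. Integrate the first term by parts in $p$ and the last by parts on $\mathbb S^2$. There are no boundary terms, and we obtain

$$
M_k(\partial_\alpha g)=M_ah+\partial_rM_bg+r^{-1}M_cg\qquad(0<r\le t), \tag{7}
$$

with kernels $a,b,c$ that depend only on $k$, $A$ and $\alpha$. This holds for every kernel $k$.

**Proof of (a).** Since $g\in C^1$, we have $u\in C^1$ and

$$
\partial_\alpha u=\delta_{\alpha0}\,t\,M_kg(t)+\int_0^tr\,M_k(\partial_\alpha g)\,dr .
$$

In particular $u$ and $Du$ vanish at $t=0$. Insert (7) and integrate $r\,\partial_rM_bg$ by parts in $r$. With the kernels $k'=b+\delta_{\alpha0}k$ and $\ell=c-b$, this gives

$$
\partial_\alpha u=t\,M_{k'}g(t)+U_ah+\int_0^tM_\ell\, g\,dr. \tag{8}
$$

Now (4) follows from (3).

**Proof of (b).** Since $g,h\in C^1$, each of the three terms in (8) is a $C^1$ function of $(t,x)$. So $u\in C^2$. We bound the derivatives of the three terms in turn.

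The first term is $t\iint k'(\omega,p)\,g(0,x+t\omega,p)\,dp\,d\omega$. Its derivatives are at most $C(\|g\|_0+\|\nabla_xg\|_0)$.

To the second term we apply part (a), with $(h,j,B)$ in place of $(g,h,A)$. Its derivatives are at most $C\big(\|h\|_t+\int_0^t\|j\|_s\,ds\big)$.

The derivative $\partial_\beta$ of the third term is

$$
\delta_{\beta0}\,M_\ell\, g(t)+\int_0^tM_\ell(\partial_\beta g)\,dr ,
$$

and $|M_\ell\, g(t)|\le C\|g\|_0$. Put $\varepsilon=e^{-L}$. By (3), the part $r\le\varepsilon$ of the integral is at most $C\varepsilon\|Dg\|_t$. If $\varepsilon<t$, we use (7) for the kernel $\ell$ on the remaining part. With new kernels $a',b',c'$,

$$
\int_\varepsilon^tM_\ell(\partial_\beta g)\,dr
=\int_\varepsilon^tM_{a'}h\,dr+\Big[M_{b'}g\Big]_{r=\varepsilon}^{r=t}+\int_\varepsilon^tM_{c'}g\,\frac{dr}r .
$$

By (3) and $\log(t/\varepsilon)\le T+L$, this is at most $C\|h\|_t+C(1+L)\|g\|_t$ in absolute value. Adding the bounds gives (5). ∎

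## 4. The Vlasov equation in a given field

Put $v_0=1$ and define the momentum operators

$$
A_0=p\cdot\nabla_p+4,\qquad A_i=v_iA_0+\gamma^{-1}\partial_{p_i}\quad(i=1,2,3).
$$

Equation (1) with a given field $\psi(t,x)$ in place of $\phi$ reads

$$
Sf=\sum_\alpha(\partial_\alpha\psi)\,A_\alpha f . \tag{9}
$$

Let $\mathcal X$ be the set of $\psi\in C^2_b([0,T]\times\mathbb R^3)$ with Cauchy data $(\phi_0,\phi_1)$. From now on constants may also depend on the data.

**Lemma 3.** *Let $\psi\in C^2([0,T]\times\mathbb R^3)$ with $\psi(0)=\phi_0$. Then (9) has exactly one $C^1$ solution $f_\psi$ with $f_\psi(0)=f^{\rm in}$. It has compact support in $[0,T]\times\mathbb R^6$, and $0\le f_\psi\le Ce^{4\psi}$.*

*If $\psi,\tilde\psi\in\mathcal X$ and $\|D\psi\|_T\le N$, then*

$$
\|Df_\psi\|_t+\sum_\alpha\|A_\alpha f_\psi\|_t\le C_N\exp\Big(C_N\int_0^t\|D^2\psi\|_s\,ds\Big), \tag{10}
$$

$$
\|f_\psi-f_{\tilde\psi}\|_t\le C_N\,\|D\psi-D\tilde\psi\|_t\sum_\alpha\|A_\alpha f_{\tilde\psi}\|_t . \tag{11}
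$$

*Proof.* The characteristic system is

$$
\dot x=v,\qquad \dot p=-(S\psi)\,p-\gamma^{-1}\nabla_x\psi .
$$

Its right side is $C^1$, with $|\dot x|<1$ and $|\dot p|\le C|D\psi|(1+|p|)$. Along a characteristic $x$ stays bounded, hence so does $D\psi$, and hence so does $p$. Therefore the characteristic $Z(s;t,z)$ through $z=(x,p)$ at time $t$ exists for all $s\in[0,T]$, and it is $C^1$ in $(s,t,z)$.

For any $g\in C^1$, along characteristics,

$$
\frac d{ds}\big(e^{-4\psi}g\big)=e^{-4\psi}\Big(Sg-\sum_\alpha(\partial_\alpha\psi)A_\alpha g\Big). \tag{12}
$$

So the unique solution is

$$
f_\psi(t,z)=e^{4\psi(t,x)}\,\big(e^{-4\phi_0}f^{\rm in}\big)\big(Z(0;t,z)\big),
\qquad
\operatorname{supp}f_\psi(t)=Z(t;0,\operatorname{supp}f^{\rm in}). \tag{13}
$$

This proves the first assertions.

Now let $\|D\psi\|_T\le N$, so that $|\psi|\le C_N$. On characteristics starting in $\operatorname{supp}f^{\rm in}$, Gronwall's lemma gives $|p|\le C_N$. Along these characteristics the $z$-derivative of the characteristic vector field is thus at most $C_N(1+\|D^2\psi\|_s)$. By the variational equation, $|\partial_zZ(0;t,z)|$ is bounded by the right side of (10) for $z\in\operatorname{supp}f_\psi(t)$. Differentiating (13) gives a bound of the same form for $\nabla_xf_\psi$ and $A_\alpha f_\psi$, and (9) then gives it for $\partial_tf_\psi$. This proves (10).

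Finally, $g=f_\psi-f_{\tilde\psi}$ vanishes at $t=0$ and satisfies

$$
Sg-\sum_\alpha(\partial_\alpha\psi)A_\alpha g=\sum_\alpha\partial_\alpha(\psi-\tilde\psi)\,A_\alpha f_{\tilde\psi}.
$$

Integrating (12) gives (11). ∎

The link with Proposition 2 is that $D\psi$ does not depend on $p$, so it commutes with every $A_\alpha$. For $f=f_\psi$, equation (9) and the product rule therefore give

$$
Sf=\sum_\alpha A_\alpha(f\,\partial_\alpha\psi),\qquad
S(f\,\partial_\beta\psi)=\sum_\alpha A_\alpha(f\,\partial_\alpha\psi\,\partial_\beta\psi)+\sum_\alpha v_\alpha\,f\,\partial_\alpha\partial_\beta\psi .
$$

Define

$$
h_\psi=f_\psi\,D\psi,\qquad j_\psi=\big(f_\psi\,D\psi\otimes D\psi,\ \ f_\psi\,D^2\psi\big).
$$

The two identities say that

$$
Sf_\psi=Ah_\psi,\qquad Sh_\psi=Bj_\psi, \tag{14}
$$

with momentum operators $A,B$ that **do not depend on $\psi$**. Moreover $f_\psi$ and $h_\psi$ are $C^1$, while $j_\psi$ and $\nabla_pj_\psi$ are continuous, and all have compact support. So Proposition 2 applies to $(f_\psi,h_\psi,j_\psi)$. Because (14) is linear, it also applies to the difference of two such triples.

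## 5. The system with a momentum cutoff

**Proposition 4.** *Let $0\le\chi\in C^\infty_c(\mathbb R^3)$. For every $T<\infty$, the system consisting of (1) and*

$$
\Box\phi=-\int\chi(p)\,f\,\frac{dp}{\gamma} \tag{15}
$$

*has exactly one solution on $[0,T]$.*

*Proof.* Let $k=\chi/(4\pi\gamma)$ and define

$$
\psi_0=\phi_{\rm hom},\qquad \psi_{n+1}=\phi_{\rm hom}-U_kf_{\psi_n}.
$$

By (K) and Proposition 2, every $\psi_n$ lies in $\mathcal X$. Write $(f_n,h_n,j_n)$ for the triple belonging to $\psi_n$. Constants below may depend on $\chi$, $T$ and the data, but not on $n$ or $t$.

**Step 1: first derivatives.** Since $k\ge0$ and $f_n\ge0$, we have $\psi_n\le\phi_{\rm hom}$ for all $n$. Lemma 3 gives $\|f_n\|_T\le C$. Hence $\|h_n\|_s\le C\|D\psi_n\|_s$, and (4) yields

$$
\|D\psi_{n+1}\|_t\le C+C\int_0^t\|D\psi_n\|_s\,ds .
$$

By (G) with $\theta=1$, there is an $N$ such that $\|D\psi_n\|_T\le N$ for all $n$.

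**Step 2: second derivatives.** By Step 1, $\|h_n\|_T\le C$ and $\|j_n\|_s\le C(1+\|D^2\psi_n\|_s)$. For given $n$ and $t$, apply (5) with

$$
L=C_N\int_0^t\|D^2\psi_n\|_s\,ds ,
$$

the exponent in (10). Then $e^{-L}\|Df_n\|_t\le C_N$, so

$$
\|D^2\psi_{n+1}\|_t\le C+C\int_0^t\|D^2\psi_n\|_s\,ds .
$$

By (G) with $\theta=1$, and then by (10),

$$
\|D^2\psi_n\|_T+\|Df_n\|_T+\sum_\alpha\|A_\alpha f_n\|_T\le C. \tag{16}
$$

**Step 3: convergence.** Put

$$
d_n(t)=\|D(\psi_{n+1}-\psi_n)\|_t,\qquad q_n(t)=\|D^2(\psi_{n+1}-\psi_n)\|_t,
$$

and let $(g,h,j)=(f_{n+1}-f_n,\ h_{n+1}-h_n,\ j_{n+1}-j_n)$. Then $g(0)=0$ and $U_kg=\psi_{n+1}-\psi_{n+2}$. From (11), Step 1 and (16),

$$
\|g\|_t+\|h\|_t\le Cd_n(t),\qquad
\|j\|_t\le C\big(d_n(t)+q_n(t)\big),\qquad
\|Dg\|_t\le C .
$$

So (4) gives $d_{n+1}(t)\le C\int_0^td_n(s)\,ds$, and (G) with $\theta=e^{-2}$ gives $d_n\le Ce^{-2n}$. Next, (5) with $L=n$ gives

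$$
q_{n+1}(t)\le Ce^{-n}+C(1+n)e^{-2n}+C\int_0^tq_n(s)\,ds .
$$

Since $1+n\le e^n$, (G) with $\theta=e^{-1}$ gives $q_n\le Ce^{-n}$.

The $\psi_n$ have the same initial values, so they converge in $C^2_b$ to some $\phi\in\mathcal X$. By Lemma 3, $f=f_\phi$ is $C^1$ and solves (1). By (11) and (16), $f_n\to f$ uniformly. Passing to the limit in the iteration gives $\phi=\phi_{\rm hom}-U_kf$. By (K), equation (15) holds in distributions, and it holds pointwise because both sides are continuous.

**Step 4: uniqueness.** Let $(f,\phi)$ be any solution of (1), (15) on $[0,T]$. By Lemma 3, $f=f_\phi$ has compact support. By (K), $\phi-\phi_{\rm hom}=-U_kf$. This $C^2$ function vanishes for large $|x|$, so $\phi\in\mathcal X$.

Let $(\tilde f,\tilde\phi)$ be a second solution and put $d(t)=\|D(\phi-\tilde\phi)\|_t$. By (11),

$$
\|f-\tilde f\|_t+\|h_\phi-h_{\tilde\phi}\|_t\le Cd(t),
$$

where $C$ now depends on the two solutions. Then (4) gives $d(t)\le C\int_0^td(s)\,ds$, so $d=0$. Hence $\phi=\tilde\phi$ and $f=\tilde f$. ∎

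## 6. Proof of Theorem 1

For $R>0$ choose $0\le\chi_R\in C^\infty_c(\mathbb R^3)$ with $\chi_R(p)=1$ for $|p|\le R$. By Proposition 4, the solutions of the corresponding cutoff system on the intervals $[0,T]$ fit together into a solution $(f_R,\phi_R)$ on $[0,\infty)$. Put

$$
m_R(t)=\max\{|p| : (x,p)\in\operatorname{supp}f_R(t)\},
$$

with $m_R=0$ if $f^{\rm in}=0$. By (13), $m_R$ is continuous, and $m_R(0)$ does not depend on $R$. We use the following evident fact.

> $(\ast)$ A pair $(f,\phi)$ with $|p|\le R$ on $\operatorname{supp}f$ solves (1)–(2) if and only if it solves the system with cutoff $\chi_R$.

**Uniqueness.** Two solutions of (1)–(2) on $[0,T]$ have compactly supported densities, by Lemma 3. By $(\ast)$ and Proposition 4, both equal $(f_R,\phi_R)$ on $[0,T]$ when $R$ is large.

**Existence.** Take $R$ larger than every momentum $|p|$ in $\operatorname{supp}f^{\rm in}$. By continuity, $m_R<R$ on some interval $[0,\delta]$ with $\delta>0$. By $(\ast)$, $(f_R,\phi_R)$ solves (1)–(2) there. Let $T_{\max}>0$ be the supremum of all $T$ for which (1)–(2) has a solution on $[0,T]$. By uniqueness these solutions fit together into a solution $(f,\phi)$ on $[0,T_{\max})$.

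**Continuation.** Suppose that $\mathcal P<\infty$ and $T_{\max}<\infty$, and take $R>\mathcal P$. By $(\ast)$ and Proposition 4, $(f,\phi)=(f_R,\phi_R)$ on $[0,T_{\max})$. So $m_R\le\mathcal P$ on that interval. By continuity, $m_R<R$ on $[0,T_{\max}+\delta]$ for some $\delta>0$. By $(\ast)$, $(f_R,\phi_R)$ solves (1)–(2) on this longer interval, which contradicts the definition of $T_{\max}$. ∎
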